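\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cM{{\mathcal M}}
\newcommand\cP{{\mathcal P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{con}[theorem]{Construction}
\newtheorem*{remark}{Remark}

\title{Sharp ranges for stability in vertex Tur\'an problems in Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerbner, Methuku, Nagy, Patk\'os and Vizer proved a Hilton--Milner type theorem for $K_{s,t}$-free induced subgraphs of the Kneser graph $K(n,k)$, where $2\le s\le t$ and $n$ is large in terms of $k$, $s$ and $t$. We prove it for all $k\ge3$ and $n\ge (s+1)k$, once $n$ exceeds a constant depending only on $s$ and $t$. The extremal families do not exist for $n<(s+1)k$. We also find the exact range for $K_{1,t}$, and a linear range for complete multi-partite graphs with parts of size at least two. The latter is exact whenever the two smallest of the $r+1$ parts have at least $r+3$ vertices in total. As a consequence, the bound of Alishahi and Taherkhani for an arbitrary forbidden graph holds with $n$ linear in $k$.
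\end{abstract}

\section{Introduction}

Many intersection theorems can be phrased in terms of the \textit{Kneser graph} $K(n,k)$, whose vertices are the $k$-subsets of $[n]=\{1,\dots,n\}$ and whose edges are the disjoint pairs. We call a family $\cF\subseteq\binom{[n]}{k}$ \textit{$H$-free} if $K(n,k)[\cF]$ has no subgraph isomorphic to $H$. The vertex Tur\'an problem asks how large such a family can be. For $H=K_2$ it is settled by the Erd\H os--Ko--Rado theorem, and for larger cliques it is the subject of the Erd\H os matching conjecture.

Katona and Nagy \cite{KN} showed that if $s\le t$ and $n$ is large, then the answer for $K_{s,t}$ is $\binom{n-1}{k-1}+s-1$. Alishahi and Taherkhani \cite{AT} proved this above a threshold quadratic in $k$, and they treated all graphs. Let $\eta(H)$ be the smallest size of a color class in a proper coloring of $H$ with $\chi(H)$ colors.

\begin{theorem}[Alishahi, Taherkhani \cite{AT}]\label{at}
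Let $\chi(H)=r+1\ge2$, $k\ge2$ and $n\ge n_0(k,H)$. Then every $H$-free family $\cF\subseteq\binom{[n]}{k}$ has at most $\binom nk-\binom{n-r}{k}+\eta(H)-1$ members.
\end{theorem}

The corresponding stability problem, modelled on the Hilton--Milner theorem \cite{HM}, excludes the families that are $H$-free for the trivial reason that they nearly have no $r+1$ pairwise disjoint members. The next definition and construction come from \cite{GMNPV}.

\begin{defn}
We write $\ell_{r+1}(\cF)$ for the least number of members whose deletion makes $\cF$ free of $K_{r+1}$, and we put $\ell(\cF)=\ell_2(\cF)$.
\end{defn}

Given integers $s_1\ge\dots\ge s_{r+1}$, we always write $K=K_{s_1,\dots,s_{r+1}}$, $s=s_{r+1}$ and $t=s_r$.

\begin{con}\label{con}
Let $A_1,\dots,A_s$ be pairwise disjoint $k$-subsets of $[n]\setminus[r]$ with union $U$. A family $\cF_{s_1,\dots,s_{r+1}}$ consists of the sets $A_i$, all $k$-sets meeting $[r-1]$, all $k$-sets that contain $r$ and meet $U$, and $t-1$ further $k$-sets containing $r$. For $r=1$ we denote it by $\cF_{s,t}$.
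\end{con}

\begin{theorem}[Gerbner, Methuku, Nagy, Patk\'os, Vizer \cite{GMNPV}]\label{old}
Let $s\ge2$, $k\ge3$ and $n\ge n_0(k,K)$. If $\cF\subseteq\binom{[n]}{k}$ is $K$-free and $\ell_{r+1}(\cF)\ge s$, then
\begin{equation}\label{bound}
|\cF|\le\binom nk-\binom{n-r}{k}-\binom{n-r-sk}{k-1}+s+t-1,
\end{equation}
and only the families of Construction \ref{con} attain this bound.
\end{theorem}

We have included the condition $k\ge3$ because it is necessary: the Petersen graph $K(5,2)$ is $K_{2,2}$-free and has 10 vertices, while \eqref{bound} would give 7.

Taherkhani \cite{T} extended Theorem \ref{old} to $s=1$ and to larger values of $\ell_{r+1}$, again for $n$ sufficiently large in terms of $k$. Stability theorems with $n$ linear in $k$ were obtained by Frankl and Kupavskii for cliques \cite{FK} and for $K_{1,2}$ \cite{FK2}. Our main result determines how $n$ has to depend on $k$ in the bipartite case of Theorem \ref{old}.

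\begin{theorem}\label{main}
For any $2\le s\le t$ there is an $n_0=n_0(s,t)$ with the following property. Let $k\ge3$ and $n\ge\max\{n_0,(s+1)k\}$. If $\cF\subseteq\binom{[n]}{k}$ is $K_{s,t}$-free and $\ell(\cF)\ge s$, then
\[
|\cF|\le\binom{n-1}{k-1}-\binom{n-sk-1}{k-1}+s+t-1,
\]
with equality if and only if $\cF$ is isomorphic to some $\cF_{s,t}$.
\end{theorem}

Here $n_0$ does not depend on $k$, so for large $k$ the only condition is $n\ge(s+1)k$. As $\cF_{s,t}$ has $s+1$ pairwise disjoint members, it does not exist for smaller $n$. Thus, apart from finitely many pairs $(n,k)$, the family $\cF_{s,t}$ with $k\ge 3$ is extremal whenever it exists.

With three or more parts a different threshold appears, which involves $t$ as well as $s$.

\begin{theorem}\label{multi}
For any $r\ge2$, $s_1\ge\dots\ge s_{r+1}\ge2$ and $\varepsilon>0$ there is an $n_0=n_0(K,\varepsilon)$ with the following property. Let $k\ge3$, $n\ge n_0$,
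\begin{equation}\label{range}
n\ge(s+t+r-1)k+r-t,
\end{equation}
and $n\ge(2r+1+\varepsilon)k$. If $\cF\subseteq\binom{[n]}{k}$ is $K$-free and $\ell_{r+1}(\cF)\ge s$, then \eqref{bound} holds, with equality if and only if $\cF$ is isomorphic to some $\cF_{s_1,\dots,s_{r+1}}$.
\end{theorem}

If $s+t\ge r+3$ and $n$ is large, then \eqref{range} implies the last condition with $\varepsilon=1/2$. In this case the remark below shows that \eqref{range} is the exact threshold for large $k$.

We also settle the remaining complete bipartite graphs. The next bound is due to Taherkhani \cite{T} for $n\ge n_0(k,t)$, and to Frankl and Kupavskii \cite{FK2} for $t=2$ and $n>(2+o(1))k$.

\begin{theorem}\label{star}
For any $t\ge2$ there is an $n_0=n_0(t)$ with the following property. Let $k\ge4$ and $n\ge\max\{n_0,2k+2\}$. If $\cF\subseteq\binom{[n]}{k}$ is $K_{1,t}$-free and its members have no common element, then $|\cF|\le\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+t$, with equality if and only if $\cF$ is isomorphic to some $\cF_{1,t}$.
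\end{theorem}

For $n=2k+1$ and $k\ge t$ this fails, since $\binom{[2k]}{k}$ induces a perfect matching. Finally, our argument gives a linear range in Theorem \ref{at}.

\begin{theorem}\label{all}
Let $H$ be a graph with $\chi(H)=r+1\ge2$, let $s=\max\{\eta(H),2\}$ and let $\varepsilon>0$. Suppose that $k\ge3$, $n\ge n_0(H,\varepsilon)$ and $n\ge(s+r)k+r$. If $r\ge2$, suppose also that $n\ge(2r+1+\varepsilon)k$. Then every $H$-free family $\cF\subseteq\binom{[n]}{k}$ has at most $\binom nk-\binom{n-r}{k}+\eta(H)-1$ members. In case of equality, $\cF$ contains all $k$-sets meeting some $r$-set.
\end{theorem}

\begin{remark}
Let us check the constructions. Assume $s\ge2$ and $k\ge3$, and consider any family in which the members avoiding $[r]$ are exactly $A_1,\dots,A_s$. In a copy of $K$ the unions of the $r+1$ parts are pairwise disjoint. So one part avoids $[r]$ and equals $\{A_1,\dots,A_s\}$, and each of the others covers exactly one point of $[r]$. Each of these other parts has at least $t\ge2$ members, so it covers at least $k$ points outside $[r]\cup U$.
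\begin{itemize}
\item The family $\cF_{s_1,\dots,s_{r+1}}$ is $K$-free, since only $t-1$ sets are available for the part covering $r$. It also has $\ell_{r+1}\ge s$ if $n\ge(s+r)k$. Indeed, after $s-1$ deletions some $A_i$ survives. Fix $v\in U\setminus A_i$ and choose random pairwise disjoint $k$-sets $G_1,\dots,G_r$ avoiding $A_i$, with $G_j\cap[r]=\{j\}$ and $v\in G_r$. Each $G_j$ is uniform on at least $n-r-k-1\ge s$ members of the family, so with positive probability none of them was deleted.
\item Let $r\ge2$, $k\ge t$ and $n\ge(s+r)k$, and suppose that \eqref{range} fails. In Construction \ref{con} take $t$ further sets instead of $t-1$, with union as large as possible. They leave fewer than $(r-1)k$ points outside $[r]\cup U$ uncovered. So this family is still $K$-free, and it violates \eqref{bound}.
\item If $sk+r\le n<(s+r)k+r$, then the $A_i$ together with all $k$-sets meeting $[r]$ form a $K$-free family. Thus the condition $n\ge(s+r)k+r$ in Theorem \ref{all} is needed for $H=K$. In particular, for $s\ge2$ and large $k$ the exact threshold in the Katona--Nagy theorem is $(s+1)k+1$.
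\end{itemize}
\end{remark}

We do not compute the constants $n_0$. The condition $n\ge(2r+1+\varepsilon)k$ enters only through a stability theorem for the matching conjecture, which suggests the following.

\begin{question}
Is \eqref{range} the exact threshold for large $k$ also when $s+t\le r+2$?
\end{question}

\section{Proofs}

We prove each theorem by ruling out a sequence of counterexamples with $n\to\infty$ and with the forbidden graph fixed. Asymptotic notation refers to this sequence, and we pass to subsequences freely. So we may assume that either $n/k\to\infty$ (the \textit{sparse case}), or $n/k$ has a finite limit (the \textit{dense case}, where $k\to\infty$). The \textit{density} of $\cH\subseteq\binom Xu$ is $|\cH|/\binom{|X|}{u}$.

We first list the known results that we use. The first one is stated only in the qualitative form that we need.

\begin{theorem}[Friedgut \cite{Fr} for $r=1$; Ellis, Keller, Lifshitz \cite{EKL}]\label{ekl}
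Fix $r$ and let $n/k\to x<\infty$, where $x>2$ if $r=1$ and $x>2r+1$ if $r\ge2$. If $\cG\subseteq\binom{[n]}{k}$ is $K_{r+1}$-free and has density at least $1-(1-1/x)^r-o(1)$, then some $r$-set meets all but $o(\binom nk)$ members of $\cG$.
\end{theorem}

\begin{theorem}[Hilton, Milner \cite{HM} for $r=1$; Frankl, Kupavskii \cite{FK}]\label{fk}
Let $k\ge3$ and $n\ge(r+\max\{25,2r+2\})k$. If $\cG\subseteq\binom{[n]}{k}$ is $K_{r+1}$-free and $|\cG|>\binom nk-\binom{n-r}{k}-\binom{n-r-k}{k-1}+1$, then some $r$-set meets every member of $\cG$.
\end{theorem}

The next two theorems are needed only for Theorem \ref{star}.

\begin{theorem}[Hilton, Milner \cite{HM}; Han, Kohayakawa \cite{HK}]\label{hk}
Let $k\ge4$ and $n>2k$. If $\cG\subseteq\binom{[n]}{k}$ is intersecting and $|\cG|>\binom{n-1}{k-1}-\binom{n-k-1}{k-1}-\binom{n-k-2}{k-2}+2$, then some point lies in all but at most one member of $\cG$.
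\end{theorem}

\begin{theorem}[Das, Tran \cite{DT}]\label{dt}
There is an absolute constant $C$ with the following property. Let $\gamma=(n-2k)/n>0$, and let $\cG\subseteq\binom{[n]}{k}$ have $(1-\alpha)\binom{n-1}{k-1}$ members and at most $\beta\binom{n-1}{k-1}\binom{n-k-1}{k-1}$ disjoint pairs. If $\max\{2|\alpha|,|\beta|\}\le\gamma/(20C)^2$, then some point lies in all but at most $C\gamma^{-1}(\alpha+2\beta)\binom{n-1}{k-1}$ members of $\cG$.
\end{theorem}

For $m\ge2u$ the eigenvalues of $K(m,u)$ are $(-1)^i\binom{m-u-i}{u-i}$, $0\le i\le u$, where $i=0$ corresponds to the constant functions \cite{L}. Hence, if $(Y,Y')$ is a uniformly random ordered pair of disjoint $u$-subsets of an $m$-set, then all real functions $f,f'$ satisfy
\begin{equation}\label{mix}
|\Cov(f(Y),f'(Y'))|\le\frac{u}{m-u}\sqrt{\Var f(Y)\,\Var f'(Y')}.
\end{equation}

Let $\cH[X]$ denote the family of those members of $\cH$ that are contained in $X$. We say that $\cH_1,\dots,\cH_q$ are \textit{$T$-blocked on $X$} if there are no pairwise disjoint $Y_1,\dots,Y_q\subseteq X$ with $|\cH_i[Y_i]|\ge T$ for every $i$.

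We need three short lemmas on blocked families. The first uses the random partition method of Erd\H os and Kleitman \cite{EK}; a similar deletion step for $K_{1,t}$ appears in \cite{AT}. The other two build on Kleitman's averaging over disjoint sets \cite{Kl}.

\begin{lemma}\label{delete}
Let $\cH_1,\dots,\cH_q$ be families of subsets of $X$ of size at most $k$ that are $T$-blocked on $X$. Then they can be made $1$-blocked on $X$ by deleting at most $Tq^{qk}$ members from each.
\end{lemma}

\begin{proof}
Consider the tuples in $\cH_1\times\dots\times\cH_q$ with pairwise disjoint entries. Take a maximal collection of them in which any two tuples differ in every coordinate, and let $z$ be its size. By maximality, it is enough to delete the $i$th entries of these tuples from $\cH_i$ for each $i$. Now put every point of $X$ into one of $Y_1,\dots,Y_q$, uniformly and independently. A given tuple has its $i$th entry inside $Y_i$ for all $i$ with probability at least $q^{-qk}$. This never happens to $T$ of our tuples at once, so $zq^{-qk}\le T$.
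\end{proof}

\begin{lemma}\label{average}
Let $2\le k\le d\le|X|$ and $\cB_1,\dots,\cB_q\subseteq\binom{X}{k-1}$. Put $\cM_i=\binom{X}{k-1}\setminus\cB_i$ and $\cP_i=\{Y\in\binom Xd:|\cB_i[Y]|<T\}$.

{\rm(a)} The density of $\cM_i$ is at least $1-T/d$ times the density of $\cP_i$.

{\rm(b)} If the $\cB_i$ are $T$-blocked on $X$ and $|X|\ge qd$, then $\sum_i|\cM_i|\ge(1-T/d)\binom{|X|}{k-1}$.
\end{lemma}

\begin{proof}
For (a), choose a random $d$-set and then a random $(k-1)$-subset of it, and note that $\binom{d}{k-1}\ge d$. For (b), choose random pairwise disjoint $d$-sets $Y_1,\dots,Y_q$. We always have $Y_i\in\cP_i$ for some $i$, so the densities of the $\cP_i$ add up to at least 1.
\end{proof}

\begin{lemma}\label{variance}
Let $r\ge2$ and $|X|\ge(r+\frac12)u$, and let $\cP_1,\dots,\cP_r\subseteq\binom Xu$ have densities $\pi_1,\dots,\pi_r$. Suppose that for any pairwise disjoint $Y_1,\dots,Y_r\in\binom Xu$ we have $Y_i\in\cP_i$ for some $i$. Then $1-\pi_j\le2r^3(\sum_i\pi_i-1)$ for some $j$.
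\end{lemma}

\begin{proof}
Choose the $Y_i$ at random and let $Z=|\{i:Y_i\in\cP_i\}|-1$. Its mean is $\theta=\sum_i\pi_i-1$. As $0\le Z\le r$, we have $\theta\ge0$ and $\Var Z\le r\theta$. With $\sigma_i=\sqrt{\pi_i(1-\pi_i)}$, inequality \eqref{mix} gives
\[
\Var Z\ge\sum_i\sigma_i^2-\frac{2}{2r-1}\sum_{i\ne i'}\sigma_i\sigma_{i'}\ge\frac{1}{2r-1}\sum_i\sigma_i^2 .
\]
Take $j$ with $\pi_j\ge1/r$. Then $1-\pi_j\le r\sigma_j^2\le2r^3\theta$.
\end{proof}

The next lemma is the main step in the dense case. It will be applied twice, and the two applications account for the terms $sk$ and $t(k-1)$ in \eqref{range}.

\begin{lemma}\label{key}
Fix integers $p\ge2$ and $q,T\ge1$. Let $k\to\infty$ and $h\in\{k-1,k\}$, and let $W$ be a set of size $w\ge ph+qk-1$ with $w/k\to x<\infty$. Let $\cA\subseteq\binom Wh$ have size $a\ge p$ and density $\alpha=o(1)$, and assume that its members are not pairwise disjoint. Suppose that $\cB_1,\dots,\cB_q\subseteq\binom{W}{k-1}$ are $T$-blocked on $W\setminus U$ whenever $U$ is the union of $p$ distinct members of $\cA$. Then for large $k$ we have
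\[
\mu:=\sum_{i=1}^q\left|\binom{W}{k-1}\setminus\cB_i\right|>a+\binom{w-ph}{k-1}.
\]
\end{lemma}

\begin{proof}
Put $m=w-ph$ and $b=\binom{m}{k-1}$, and suppose that $\mu\le a+b$. Note that $x\ge p+q$. We show that $a$ is unbounded, then that it is exponentially large, and then we reach a contradiction with \eqref{mix}.

\medskip
\textsc{Step 1.} Some $p$ members of $\cA$ leave at least $m+1\ge qk$ points uncovered. Lemma \ref{average}(b) with $d=k$ gives $\mu\ge(1-T/k)\binom{m+1}{k-1}$. As $m=O(k)$, we get
\[
a\ge\mu-b\ge\left(\frac{k-1}{m+1}-\frac Tk\right)\binom{m+1}{k-1}\to\infty .
\]

\medskip
\textsc{Step 2.} We argue as in the Johnson bound for codes. Choose $p$ members of $\cA$ uniformly and independently. By convexity, the expected number of uncovered points is at least $w(1-h/w)^p=(y+o(1))k$, where $y=x(1-1/x)^p$. A repetition has probability at most $p^2/a=o(1)$. Hence some $p$ distinct members leave at least $(y-o(1))k$ points uncovered.

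Bernoulli's inequality gives $y>x-p\ge q$. Also $y\ge(p+1)(1+1/p)^{-p}\ge4/3$, as the middle expression equals $4/3$ for $p=2$ and exceeds $4/e$ for $p\ge3$.

Let $\varphi(z)=z\ln z-(z-1)\ln(z-1)$, with $\varphi(1)=0$. This function is strictly increasing and concave on $[1,\infty)$. By Stirling's formula, $\binom vu=\exp((\varphi(z)+o(1))k)$ whenever $u\in\{k-1,k\}$, $v\ge u$ and $v/k\to z$. So Lemma \ref{average}(b) yields $\mu\ge\exp((\varphi(y)-o(1))k)$, whereas $b=\exp((\varphi(x-p)+o(1))k)$. Thus $b=o(\mu)$, and
\begin{equation}\label{large}
\mu\le(1+o(1))a,\qquad a\ge\exp((\varphi(y)-o(1))k).
\end{equation}
We will also need
\begin{equation}\label{phi}
\varphi(x)-\varphi(x-q)\le\varphi(q+2)-\varphi(2)<\varphi(y).
\end{equation}
The first inequality follows from concavity. For $q=1$ the second holds because $\varphi(3)-\varphi(2)=\ln\frac{27}{16}<\ln2<\frac13\ln\frac{256}{27}=\varphi(4/3)$. For $q\ge2$ we have $\varphi(q+2)-\varphi(q)\le\varphi(4)-\varphi(2)=\ln\frac{64}{27}<\varphi(2)$, so $\varphi(q+2)-\varphi(2)<\varphi(q)<\varphi(y)$.

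\medskip
\textsc{Step 3.} Choose $A\in\cA$ uniformly, and then choose uniformly random pairwise disjoint $k$-sets $Y_1,\dots,Y_q\subseteq W\setminus A$. Let $Z$ be their union. The pair $(A,Z)$ is uniform on $a\binom{w-h}{qk}$ possibilities. So the probability that $Z$ is disjoint from fewer than $p$ members of $\cA$ is at most
\[
\frac{p\binom{w}{qk}}{a\binom{w-h}{qk}}=\frac{p\binom wh}{a\binom{w-qk}{h}}=o(1),
\]
by \eqref{large} and \eqref{phi}. In the remaining cases the $\cB_i$ are $T$-blocked on $Z$. Writing $\cP_i=\{Y\in\binom Wk:|\cB_i[Y]|<T\}$, we obtain
\begin{equation}\label{one}
\sum_i\Pr(Y_i\in\cP_i)\ge1-o(1).
\end{equation}
Let $\pi_i$ be the density of $\cP_i$ and let $\pi=\sum_i\pi_i$. By Lemma \ref{average}(a) and \eqref{large},
\[
\pi\le(1+o(1))\,a\Big/\binom{w}{k-1}\le(x-1+o(1))\alpha .
\]

Let $A'$ be a uniformly random $k$-subset of $W$ containing $A$. By symmetry, each $Y_i$ has the distribution of a random $k$-set disjoint from $A'$. The function $f(S)=\binom wk\Pr(A'=S)$ has mean 1 on $\binom Wk$. It satisfies $0\le f\le1/\alpha$, because $A'$ would be uniform if $A$ were uniform on all of $\binom Wh$. So its variance is at most $1/\alpha$. Applying \eqref{mix} to $f$ and the indicator function of $\cP_i$, we get
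\[
\Pr(Y_i\in\cP_i)\le\pi_i+\frac{k}{w-k}\sqrt{\pi_i/\alpha}.
\]
By the Cauchy--Schwarz inequality, the sum of these bounds is at most
\[
\pi+\frac{k}{w-k}\sqrt{q\pi/\alpha}\le\sqrt{\frac{q}{x-1}}+o(1)\le\sqrt{\frac{q}{q+1}}+o(1).
\]
This contradicts \eqref{one}.
\end{proof}

We now return to $K$-free families $\cF\subseteq\binom{[n]}{k}$ with $k\ge3$. Put $T=s_1$, $w=n-r$, $L=T(r+1)^{(r+1)k+1}$ and
\[
N=\binom nk-\binom{w}{k},\qquad b=\binom{w-sk}{k-1},\qquad g=\binom{w-sk-1}{k-2}.
\]
Lemma \ref{delete}, applied to $r+1$ copies of $\cF$, shows that $\ell_{r+1}(\cF)\le L$. In the sparse case, if $v=n-O(k)$ and $u\in\{k-2,k-1\}$, then $\binom vu\ge(n/2k)^{k/3}$. Hence in that case
\begin{equation}\label{small}
L=o\left(\binom vu\right),\quad\text{and in particular } L=o(g).
\end{equation}

Given an $r$-set $R\subseteq[n]$, which we relabel as $[r]$, let $W=[n]\setminus R$ and
\[
\cA=\cF[W],\qquad\cB_i=\left\{B\in\binom{W}{k-1}:B\cup\{i\}\in\cF\right\},\qquad\cM_i=\binom{W}{k-1}\setminus\cB_i
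\]
for $i\in R$. With $a=|\cA|$ and $\mu=\sum_i|\cM_i|$ we have
\begin{equation}\label{count}
|\cF|\le N+a-\mu,
\end{equation}
with equality exactly when $\cF$ contains all $k$-sets having at least two points in $R$.

Let $U$ be the union of $s$ distinct members of $\cA$, and let $X=W\setminus U$. Since $\cF$ is $K$-free, the following hold.
\begin{itemize}
\item[(B1)] The families $\cB_1,\dots,\cB_r$ are $T$-blocked on $X$. For $r=1$ this says that $|\cB_1[X]|\le t-1$.
\item[(B2)] If $r\ge2$ and $V$ is the union of $t$ distinct members of $\cB_j[X]$, then the families $\cB_i$ with $i\ne j$ are $T$-blocked on $X\setminus V$.
\end{itemize}

\begin{lemma}\label{sparse}
In the sparse case, suppose that $\mu\le b+L$. If $n$ is large, then for every union $U$ of $s$ distinct members of $\cA$ there is a $j$ with $|\cB_j[W\setminus U]|\le t-1$.
\end{lemma}

\begin{proof}
By (B1) we may assume $r\ge2$. Let $X=W\setminus U$, so that $\binom{|X|}{k-1}\ge b$. By Lemma \ref{delete} we can make the families $\cB_i[X]$ 1-blocked by deleting at most $L$ sets from each. Let $\cP_i$ consist of $\cM_i[X]$ and the sets deleted from $\cB_i[X]$. Then $\sum_i|\cP_i|\le\binom{|X|}{k-1}+(r+1)L$, so Lemma \ref{variance} with $u=k-1$ provides a $j$ with $|\cB_j[X]|=O(L)$. Thus $|\cM_j|\ge b-O(L)$. If $|\cB_j[X]|\ge t$, then (B2) and Lemma \ref{average}(b) with $d=k+2T$ give
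\[
\sum_{i\ne j}|\cM_i|\ge\frac12\binom{w-(s+t)k}{k-1}.
\]
By \eqref{small}, this contradicts $\mu\le b+L$.
\end{proof}

\begin{lemma}\label{structure}
Let $s\ge2$ and fix $\varepsilon>0$. Assume $n\ge(s+1)k$ if $r=1$, and $n\ge\max\{(s+r)k+r,(2r+1+\varepsilon)k\}$ if $r\ge2$. If $\cF$ is $K$-free, $|\cF|\ge N-b$ and $n$ is large, then $R$ can be chosen so that either $a<s$, or $\cA$ consists of exactly $s$ pairwise disjoint sets.
\end{lemma}

\begin{proof}
By \eqref{count}, we have $\mu\le a+b$ for every choice of $R$.

\medskip
\textsc{Case I:} $n/k\to\infty$.

\smallskip
The family $\cF$ has a $K_{r+1}$-free subfamily with at least $|\cF|-L$ members. As $s\ge2$, we have $\binom{w-k}{k-1}-b\ge g>L+1$. So Theorem \ref{fk} applies to this subfamily and gives an $R$ with $a\le L$. Then $\mu\le b+L$, and Lemma \ref{sparse} is available. Assume $a\ge s$.

If two members of $\cA$ intersect, then some $s$ members have a union of size at most $sk-1$. Hence $\mu\ge\binom{w-sk+1}{k-1}-t\ge b+g-t$, contrary to \eqref{small}.

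If $\cA$ has $s+1$ pairwise disjoint members, take two different unions $U,U'$ of $s$ of them, and a point $v\in U\setminus U'$. Let $j,j'$ be the indices given by Lemma \ref{sparse} for $U,U'$. Then $\cM_j$ has at least $b-t$ members inside $W\setminus U$, and these avoid $v$. Also $\cM_{j'}$ has at least $g-t$ members inside $W\setminus U'$ that contain $v$. So $\mu\ge b+g-2t$, again contrary to \eqref{small}.

\medskip
\textsc{Case II:} $n/k\to x<\infty$.

\smallskip
Here $b=o(\binom nk)$, so $\cF$ has density at least $1-(1-1/x)^r-o(1)$. The family $\cG=\{G\in\binom{[n]}{k+1}:|\cF[G]|\ge T\}$ has no $r+1$ pairwise disjoint members. Let $S^+$ be a random $(k+1)$-set and let $S$ be a random $k$-subset of $S^+$. Then
\[
\Pr(S\in\cF,\ S^+\notin\cG)\le T/(k+1)=o(1).
\]
Therefore Theorem \ref{ekl} applies to $\cG$. For the resulting set $R$ we have
\[
\Pr(S\in\cA)\le\frac{T}{k+1}+\Pr(S^+\in\cG[W])+\Pr(S^+\setminus S\subseteq R)=o(1),
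\]
and so $a=o(\binom wk)$.

Assume $a\ge s$. By (B1) and Lemma \ref{key} with $(p,q,h)=(s,r,k)$, the members of $\cA$ are pairwise disjoint. In particular $a=O(1)$. Suppose that $a\ge s+1$, and put $m=w-sk$. Then $m\ge rk$: for $r\ge2$ this is assumed, and for $r=1$ it follows from $w\ge ak$. Choose $U,U'$ as in Case I, so that $|W\setminus(U\cup U')|=m-k$. Applying Lemma \ref{average}(b) with $d=k$ on $W\setminus U$ and on $W\setminus U'$, we get
\[
\mu\ge2\left(1-\frac Tk\right)b-r\binom{m-k}{k-1}=(2-o(1))b,
\]
since $\binom{m-k}{k-1}\le(1-k/m)^{k-1}b$. As $b\ge k$, this contradicts $\mu\le b+O(1)$.
\end{proof}

We can now prove the two main theorems together.

\begin{proof}[Proof of Theorems \ref{main} and \ref{multi}]
Let $\cF$ satisfy the assumptions, and suppose that $|\cF|\ge N-b+s+t-1$. Take $R$ from Lemma \ref{structure}. The family $\cF\setminus\cA$ is $K_{r+1}$-free, so $a\ge\ell_{r+1}(\cF)\ge s$. Thus $\cA$ consists of $s$ pairwise disjoint sets. Let $U$ be their union and let $X=W\setminus U$. Then $\binom{|X|}{k-1}=b$, and \eqref{count} gives
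\begin{equation}\label{few}
\mu\le b-t+1.
\end{equation}

It is enough to find a $j$ with $|\cB_j[X]|\le t-1$. Indeed, then $|\cM_j[X]|\ge b-t+1$, so equality holds in \eqref{few} and in \eqref{count}. This means that $|\cB_j[X]|=t-1$, and that $\cF$ contains every $k$-set meeting $R$ except the sets $M\cup\{j\}$ with $M\in\cM_j[X]$. Such a family is isomorphic to one from Construction \ref{con}.

If $r=1$, then $j=1$ works by (B1), which proves Theorem \ref{main}. In the sparse case Lemma \ref{sparse} provides $j$. So let $r\ge2$ and consider the dense case. By \eqref{range},
\[
|X|\ge t(k-1)+(r-1)k\ge(r+1)k-2 .
\]
Let $\cP_i=\{Y\in\binom Xk:|\cB_i[Y]|<T\}$. By Lemma \ref{average}(a) and \eqref{few}, the densities of the $\cP_i$ add up to at most $1+o(1)$. By (B1) and Lemma \ref{variance} with $u=k$, some $\cP_j$ has density $1-o(1)$. Using Lemma \ref{average}(a) again, we see that $\cB_j[X]$ has density $o(1)$ in $\binom{X}{k-1}$.

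Suppose that $|\cB_j[X]|\ge t$. We claim that
\begin{equation}\label{gain}
\sum_{i\ne j}|\cM_i[X]|>|\cB_j[X]|.
\end{equation}
If the members of $\cB_j[X]$ are pairwise disjoint, then the right-hand side is $O(1)$, while the left-hand side is at least $k-T$ by (B2) and Lemma \ref{average}(b). Otherwise \eqref{gain} follows from (B2) and Lemma \ref{key}, applied to the family $\cB_j[X]$ on the ground set $X$ with $(p,q,h)=(t,r-1,k-1)$. Adding $|\cM_j[X]|$ to both sides of \eqref{gain} yields $\mu>b$, which contradicts \eqref{few}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
We use the notation above with $r=s=1$. Thus $N=\binom{n-1}{k-1}$, $b=\binom{n-k-1}{k-1}$ and $g=\binom{n-k-2}{k-2}$. Note that $b\ge\binom{n-k-1}{2}=\Omega(n^2)$.

Let $\cF$ be a counterexample, so $|\cF|\ge N-b+t$. Some $k+1$ or fewer of its members have empty intersection. By deleting other members if necessary, we may assume $|\cF|\le N-b+t+1\le N$.

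Let $R$ be any one-element set. Then $a\ge1$ and $\mu\le a+b-t$. If $a=1$, then (B1) gives $\mu\ge b-t+1$, and equality forces $\cF$ to be some $\cF_{1,t}$. So there are distinct $A,A'\in\cA$. Pick $v\in A\setminus A'$. By (B1), $\cM_1$ has at least $b-t$ members avoiding $A$, and at least $g-t$ members that avoid $A'$ and contain $v$. Hence $\mu\ge b+g-2t$, and
\begin{equation}\label{lower}
a\ge g-t\quad\text{for every choice of }R.
\end{equation}

\medskip
\textsc{Case I:} $n/k\to\infty$.

\smallskip
As $\ell(\cF)\le L=o(g)$, Theorem \ref{hk} applies to a largest intersecting subfamily of $\cF$. It gives an $R$ with $a\le L+1$, contrary to \eqref{lower}.

\medskip
\textsc{Case II:} $n/k\to x<\infty$.

\smallskip
Let $E\le tN$ be the number of disjoint pairs in $\cF$. We use Theorem \ref{dt} with $\alpha=1-|\cF|/N$ and $\beta=E/(Nb)$. Its condition holds, since $\gamma\ge2/n$, $\beta\le t/b=O(n^{-2})$, and $0\le\alpha\le b/N$ is exponentially small. We obtain an $R$ with $a\le C\gamma^{-1}(b+2E/b)$. Every disjoint pair contains a member of $\cA$, so $E\le ta$. Since $\gamma b\to\infty$, it follows that $a=O(b/\gamma)$.

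The complements in $W$ of the members of $\cA$ have size $D=n-k-1$. They contain at most $\mu+ta=O(b/\gamma)$ sets of size $k-1$ altogether. Let $z\ge1$ be a real number with $a\ge\binom{D+z}{D}$. By Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{L2}, these complements contain at least $\binom{D+z}{k-1}$ sets of size $k-1$. Using Bernoulli's inequality, we get
\begin{align*}
\left(\frac{D+z}{n-2k+z}\right)^z&=\prod_{i=n-2k+1}^{D}\left(\frac{i+z}{i+z-1}\right)^z\le\prod_{i=n-2k+1}^{D}\frac{i+z}{i}\\
&=\frac1b\binom{D+z}{k-1}=O(1/\gamma),
\end{align*}
where the implied constant does not depend on $z$. For fixed $z$ we have $\binom{D+z}{D}=O(n^z)$.

If $x=2$, then $\gamma\to0$. As $g=\Omega(b)=\Omega(n^2)$, \eqref{lower} allows us to take $z=3/2$. The left-hand side is then $\Omega(\gamma^{-3/2})$, a contradiction. If $x>2$, then $1/\gamma$ is bounded and $g$ is exponentially large, so every fixed $z$ is allowed. The left-hand side tends to $\left(\frac{x-1}{x-2}\right)^z$, which gives a contradiction for large $z$.
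\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Write $\eta=\eta(H)$, and take $s_1=\dots=s_r=T=|V(H)|$ and $s_{r+1}=s$. Let $\cF$ be $H$-free with $|\cF|\ge N+\eta-1$. Then $\cF$ is $K$-free, so Lemma \ref{structure} gives an $R$ with $a\le s$. By \eqref{count} we also have $\mu\le s$.

Suppose that $a\ge\eta$, and let $U$ be the union of $\eta$ distinct members of $\cA$. As $H\subseteq K_{T,\dots,T,\eta}$, the families $\cB_i$ are $T$-blocked on $W\setminus U$, a set of size at least $w-sk\ge rk$. Lemma \ref{average}(b), with $d=k$ in the dense case and $d=k+2T$ in the sparse case, shows that $\mu\to\infty$. This is a contradiction, so $a\le\eta-1$. Both assertions follow.
\end{proof}

\end{document}
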